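\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\DD}{\boldsymbol{\Delta}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\Large\sc The cloned symmetric determinant\\[3pt] through one bilinear system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f$ be the determinant of the generic symmetric matrix with two diagonal entries identified, over a field of characteristic zero. Cunha, Ramos and Simis proved that $f$ is homaloidal, that it defines a normal hypersurface, and that its gradient ideal has codimension $3$ and maximal linear rank. We give a one-page proof of this theorem, uniform in the size of the matrix. Short arguments are also given for their accompanying results on submaximal minors, sparse degenerations and dual varieties.
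\end{abstract}

\section*{Introduction}

Fix a field $k$ of characteristic zero and an integer $m\geq 3$. Replacing $x_{m,m}$ by $x_{m-1,m-1}$ in the $m\times m$ generic symmetric matrix $\mathcal S=(x_{i,j})$ produces the \emph{cloned} matrix
\[
\mathcal{SC}=\begin{pmatrix}
x_{1,1}&\cdots&x_{1,m-1}&x_{1,m}\\
\vdots&\ddots&\vdots&\vdots\\
x_{1,m-1}&\cdots&x_{m-1,m-1}&x_{m-1,m}\\
x_{1,m}&\cdots&x_{m-1,m}&x_{m-1,m-1}
\end{pmatrix}.
\]
The first main theorem of Cunha, Ramos and Simis \cite[Theorem 2.2]{CuRaSi} describes the gradient ideal, the Hessian and the polar map of $f=\det\mathcal{SC}$. It is restated in full as Theorem~\ref{main}, and our purpose is to simplify its proof.

The original proof has four separate steps. The codimension of the gradient ideal comes from initial ideals, with a distinction of parity and a computer calculation for $m=4$. The Hessian is specialized to a block-diagonal matrix. A block matrix of linear syzygies is written out. Finally, the birationality criterion of \cite{DHS} is applied.

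Homaloidness alone can also be drawn from algebraic statistics, where it means maximum likelihood degree one \cite[Proposition 4.2]{AGKMS2}. Am\'endola, Gustafsson, Kohn, Marigliano and Seigal show that the hyperplane $\operatorname{tr}(AX)=0$ has maximum likelihood degree $\operatorname{rank}A-1$ \cite[Proposition 3.4]{AGKMS}. They study generic fibres, find the equation of the reciprocal hypersurface, and count points on a line. Alternatively, after a congruence, $\mathcal{SC}$ is the matrix of a complete graph minus an edge. The theory of chordal graphs then applies, by way of block inversion (\cite[Theorem 4.3]{SU}, \cite{CMS}). These are the shortest earlier routes we know. They yield homaloidness, and with it the non-vanishing of the Hessian, but they do not address codimension, normality or linear rank.

The proof below rests on one observation. After the congruence, the entries on and above the diagonal of the identity $\adj(X)X=f\,\II_m$, with one entry omitted, involve only the variables and the partial derivatives. They form a \emph{square} bilinear system, and both of its coefficient matrices equal the identity at $X=\II_m$. One of the two matrices gives the syzygies and the other inverts the polar map. The codimension follows because an adjugate never has rank $2$. The cofactor identity is also the source of syzygies in \cite{CuRaSi}, and reading bilinear relations in both sets of variables is the Jacobian dual method of \cite{RS,DHS}. What we add is a choice of equations for which no rank computation and no birationality criterion is needed.

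The contents are as follows. Section~\ref{basic} collects notation and three known facts, of which only the first enters the main proof. Section~\ref{cloning} proves Theorem~\ref{main} and then treats the submaximal minors. Section~\ref{sparse} concerns degeneration by zeros, and Section~\ref{dual} concerns dual varieties.

The proof of Theorem~\ref{main} is contained in Subsection~\ref{polar}. The later parts recover the other principal results listed in \cite{CuRaSi}, except for two assertions that fail as stated (Remark~\ref{fail}). No result of \cite{CuRaSi} is assumed, and its numbering refers to the arXiv version.

\section{Review of notation and known facts}\label{basic}

Points are taken over $\bar k$, and $\Sym$ is the space of symmetric $m\times m$ matrices. Given a linear subspace $L\subset\Sym$, we write $R$ for its coordinate ring, $X$ for its generic matrix and $f=\det X$. The signed cofactors $\Delta_{i,j}=\Delta_{j,i}$ generate the ideal $P=I_{m-1}(X)$. The partial derivatives of $f$ generate the \emph{gradient ideal} $J$ and define the \emph{polar map}. The closure of its image is the \emph{polar variety}, and $f$ is \emph{homaloidal} if the polar map is a Cremona transformation. The \emph{linear rank} of $J$ is the rank of the matrix of its linear syzygies. The Hessian determinant is denoted by $h(f)$.

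Jacobi's formula reads $df_X(H)=\operatorname{tr}(\adj(X)H)$. Thus, if a variable occupies just the slots $(i,j)$ and $(j,i)$, the corresponding derivative is $\Delta_{i,i}$ for $i=j$ and $2\Delta_{i,j}$ otherwise. We ignore these factors of $2$.

\begin{itemize}
\item[(A)] The set $D_s\subset\Sym$ of matrices of corank at least $s$ is irreducible of codimension $\binom{s+1}{2}$. Indeed, it is the closure of the congruence orbit of $\diag(\II_{m-s},0)$, and near this point it is defined by the vanishing of a symmetric $s\times s$ Schur complement.

\item[(B)] The ideal $P$ has codimension at most $3$. If equality holds, then $R/P$ is Cohen--Macaulay and $P$ is linearly presented \cite{Joz}.

\item[(C)] Let $Y=(y_{i,j})$ be generic symmetric, and consider a symmetric ladder $\mathcal L=\{(i,j): i,j\leq n,\ i+j\leq s\}$. The $t$-minors of $Y$ lying in $\mathcal L$ generate a Cohen--Macaulay prime ideal $I_t(\mathcal L)$ \cite[Theorem 1.13]{Conca}.
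\end{itemize}

In (C), the upper left $(t-1)$-minor is not in $I_t(\mathcal L)$, for degree reasons. Bordering it shows that, modulo $I_t(\mathcal L)$, each $y_{i,j}$ in the ladder with $i,j\geq t$ is a rational function of the variables having an index less than $t$. Hence
\begin{equation}\label{ladder}
\operatorname{codim} I_t(\mathcal L)\geq\#\{(i,j)\in\mathcal L: t\leq i\leq j\}.
\end{equation}

\section{Cloning}\label{cloning}

Here $f=\det\mathcal{SC}$, and $R$ has $N=\binom{m+1}{2}-1$ variables.

\subsection{The polar map and homaloidness}\label{polar}

\begin{Theorem}\label{main}
For every $m\geq3$ the following hold.
\begin{itemize}
\item[\rm(i)] $J\subset I_{m-1}(\mathcal{SC})$, and $J$ has codimension $3$.
\item[\rm(ii)] The ring $R/(f)$ is a normal domain.
\item[\rm(iii)] $h(f)\neq0$.
\item[\rm(iv)] $J$ has linear rank $\binom{m+1}{2}-2$, the largest possible value.
\item[\rm(v)] The form $f$ is homaloidal.
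\end{itemize}
\end{Theorem}

\begin{proof}
Replace the last two rows of $\mathcal{SC}$ by their sum and their difference, and do the same to the columns. This multiplies $f$ by $4$ and preserves $P$. The lower right corner changes as follows:
\[
\begin{pmatrix}a&b\\ b&a\end{pmatrix}\longmapsto
\begin{pmatrix}2(a+b)&0\\0&2(a-b)\end{pmatrix}.
\]
The nonzero entries on and above the diagonal are again a basis of $R_1$. The assertions do not depend on linear coordinates, so we may work with the generic matrix $X$ of the hyperplane
\begin{equation}\label{normal}
L=\{x_{m-1,m}=0\}\subset\Sym.
\end{equation}
Its variables are the $x_{i,j}$ indexed by $\Gamma=\{(i,j):i\leq j\}\setminus\{(m-1,m)\}$, and the partial derivatives of $f$ are the $\Delta_{i,j}$ indexed by $\Gamma$.

\medskip
(i) Clearly $J\subset P$. At a zero of $J$, the symmetric matrix $\adj X$ vanishes outside the slots $(m-1,m)$ and $(m,m-1)$, so its rank is $0$ or $2$. An adjugate has rank $0$, $1$ or $m$. Therefore $\adj X=0$, and $V(J)=V(P)=D_2\cap L$. The irreducible cone $D_2$ is not contained in $L$, since it contains the all-ones matrix. By (A), $D_2\cap L$ has codimension $3$ in $L$.

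\medskip
(ii) By (i), the hypersurface ring $R/(f)$ is regular in codimension one, hence normal by Serre's criterion. Being standard graded, it has no nontrivial idempotents, so it is a domain.

\medskip
(iii), (iv), (v) Let $Y=(y_{i,j})$ be a generic symmetric matrix. Write $\xx,\yy,\DD,\uu$ for the columns formed by the $\Gamma$-entries of $X,Y,\adj X,\II_m$, respectively.

\smallskip
{\sc Claim.} The $\Gamma$-entries of $YX$ do not involve $y_{m-1,m}$.

\smallskip
This variable occurs in $(YX)_{i,j}=\sum_l y_{i,l}x_{l,j}$ only if $\{i,l\}=\{m-1,m\}$. In that case $(i,j)\in\Gamma$ forces $j=i$, so its coefficient is $x_{m-1,m}=0$. This proves the claim.

The column of $\Gamma$-entries of $YX$ is therefore bilinear in $\xx$ and $\yy$. Write it as
\[
\Phi(\xx)\,\yy=\Psi(\yy)\,\xx,
\]
where $\Phi$ and $\Psi$ are $N\times N$ matrices of linear forms. Setting $X=\II_m$ gives $\Phi(\uu)=\II_N$. Setting $Y=\II_m$ gives $\Psi(\uu)=\II_N$. Setting $Y=\adj X$ gives
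\begin{equation}\label{key}
\Phi(\xx)\,\DD=f\,\uu=\Psi(\DD)\,\xx.
\end{equation}
At $\xx=\uu$ one has $\DD=\uu$. Hence $\det\Phi(\xx)$ and $\det\Psi(\DD)$ are nonzero, as both take the value $1$ there.

The second equality in \eqref{key} yields
\[
\det\Psi(\DD)\cdot\xx=f\cdot\adj(\Psi(\DD))\,\uu .
\]
So the forms $\adj(\Psi(\yy))\,\uu$ define a rational left inverse of the polar map $\pp^{N-1}\dashrightarrow\pp^{N-1}$. This proves (v). In particular the partial derivatives are algebraically independent, which in characteristic zero is (iii).

By the first equality in \eqref{key}, $c\,\Phi(\xx)$ is a linear syzygy of $\DD$ for every row $c\in k^N$ with $c\,\uu=0$. Such rows form a space of dimension $N-1$. Since $\det\Phi(\xx)\neq0$, the resulting syzygies have rank $N-1$, which is the rank of the whole syzygy module. This proves (iv).
\end{proof}

\begin{Example}
For $m=3$, with $\Gamma$ ordered as $11,12,13,22,33$, the two matrices are
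\[
\Phi=\begin{pmatrix}
x_{11}&x_{12}&x_{13}&0&0\\
x_{12}&x_{22}&0&0&0\\
x_{13}&0&x_{33}&0&0\\
0&x_{12}&0&x_{22}&0\\
0&0&x_{13}&0&x_{33}
\end{pmatrix},\quad
\Psi=\begin{pmatrix}
y_{11}&y_{12}&y_{13}&0&0\\
0&y_{11}&0&y_{12}&0\\
0&0&y_{11}&0&y_{13}\\
0&y_{12}&0&y_{22}&0\\
0&0&y_{13}&0&y_{33}
\end{pmatrix}.
\]
\end{Example}

\subsection{The ideal of submaximal minors}

The next statement contains \cite[Theorem 2.4]{CuRaSi} and determines all the embedded primes of $J$. For submaximal minors of symmetric matrices with off-diagonal zeros in general, see \cite{DK}.

Let $Q$ be the ideal generated by the entries of the last two columns of $\mathcal{SC}$. It is a linear prime of codimension $2(m-1)$, and the passage to \eqref{normal} preserves it.

\begin{Theorem}\label{minors}
Assume $m\geq4$.
\begin{itemize}
\item[\rm(i)] $P$ has codimension $3$, and $R/P$ is a normal Cohen--Macaulay domain.
\item[\rm(ii)] $P/J\simeq R/Q$. The minimal primary component of $J$ is $P$, its only embedded prime is $Q$, and $P^2\subset J$.
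\item[\rm(iii)] The cofactors of $\mathcal{SC}$ map $\pp^{N-1}$ birationally onto the hypersurface of $\pp^N$ defined by the irreducible form $F=(\adj Y)_{m,m}-(\adj Y)_{m-1,m-1}$ of degree $m-1$.
\item[\rm(iv)] There is no $n$ with $P^{n+1}=JP^n$; that is, $J$ is not a reduction of $P$.
\end{itemize}
\end{Theorem}

\begin{proof}
We use the coordinates \eqref{normal} in (i) and (ii), and the original ones in (iii) and (iv).

(i) We have seen that $P$ has codimension $3$, so $R/P$ is Cohen--Macaulay by (B). Let $X_0\in L$ have a two-dimensional kernel $K$. On $\Sym$, the differentials of the cofactors at $X_0$ span the three-dimensional space generated by the forms $H\mapsto v^tHw$ with $v,w\in K$. One sees this at the congruent point $\diag(\II_{m-2},0,0)$. This space restricts injectively to $L$ unless it contains $H\mapsto e_{m-1}^tHe_m$. That happens only if $K=\langle e_{m-1},e_m\rangle$, and then $X_0\in V(Q)$.

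So the singular locus of $R/P$ lies in $V(Q)\cup(D_3\cap L)$, which has codimension at least $5$ in $L$. One concludes as in Theorem~\ref{main}(ii).

(ii) Put $\delta=\Delta_{m-1,m}$, so that $P=(J,\delta)$. Here $\delta\neq0$: up to sign it equals $v^t\adj(A)w$, where $A$ is the upper left $(m-2)\times(m-2)$ block and $v,w$ are the two columns beside it. Since $f\in J$, the last two columns of $X\adj X=f\,\II_m$ give $Q\delta\subset J$.

Now grade $R$ by $\deg x_{i,j}=\omega_i+\omega_j$, where $\omega_{m-1}=(1,0)$, $\omega_m=(0,1)$ and all other $\omega_i$ are zero. Then $\deg\Delta_{i,j}=(2,2)-\omega_i-\omega_j$. Thus $\delta$ has degree $(1,1)$, while the degree of each generator of $J$ has a coordinate equal to $2$. Hence $p\delta\notin J$ for every nonzero $p$ of degree $(0,0)$. As $R=R_{(0,0)}\oplus Q$, we get $J:\delta=Q$ and an exact sequence
\[
0\to R/Q\to R/J\to R/P\to0 .
\]
Since $P\subsetneq Q$, the associated primes of $J$ are $P$ and $Q$, one has $J_P=P_P$, and $P^2\subset QP\subset J$.

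(iii) The adjugate is an involution of the open set $\det\neq0$ in $\pp(\Sym)$, and $F$ is the pullback of the equation of the cloning hyperplane. So on this open set $F$ defines an integral scheme, which is the isomorphic image of that hyperplane. The generic symmetric determinant is irreducible of degree $m$, so it shares no factor with $F$. Therefore $F$ is irreducible.

(iv) Let $\Lambda=\diag(0,\ldots,0,1,-1)$. Its first row is zero, so $F(\Lambda)=0$. Each partial derivative of $f$ has the form $\ell(\adj\mathcal{SC})$, with $\ell$ a linear form vanishing at $\Lambda$. If $P^{n+1}=JP^n$, comparing degrees gives $\Delta_{m,m}^{n+1}=G(\adj\mathcal{SC})$ for some form $G$ of degree $n+1$ with $G(\Lambda)=0$. By (iii), $F$ divides $y_{m,m}^{n+1}-G$. Evaluation at $\Lambda$ gives a contradiction.
\end{proof}

\section{Sparsing by a triangle of zeros}\label{sparse}

Fix $1\leq r\leq m-2$ and put $d=2m-r$. Let $\mathcal S(r)$ be the generic matrix of the space $L$ of symmetric matrices supported on the slots $i+j\leq d$. Let $L^\perp$ consist of the symmetric matrices supported on $i+j>d$, and set $\oo(r)=\dim L^\perp$. Write $K_s$ for the matrix with ones in the slots $i+j=s$ and zeros elsewhere.

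The following covers \cite[Theorems 3.5 and 3.6]{CuRaSi}. The rank argument at the start of (c) is the one used there.

\begin{Theorem}\label{zeros}
Let $f=\det\mathcal S(r)$.
\begin{itemize}
\item[\rm(a)] $P$ is Cohen--Macaulay of codimension $3$ and linearly presented, hence of maximal linear rank. Moreover, $f$ is reduced.
\item[\rm(b)] The cofactors map $\pp(L)$ birationally onto the cone with vertex $\pp(L^\perp)$ over the polar variety. The homogeneous coordinate ring of the polar variety has dimension $\binom{m+1}{2}-2\oo(r)$, which is therefore the analytic spread of $J$.
\item[\rm(c)] The ideal of the polar variety is $I_{m-r}(\mathcal L)$, where $\mathcal L=\{(i,j):i,j\leq m-1,\ i+j\leq d-1\}$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) The space $L$ contains $T=aK_m+bK_{m+1}+cK_{m+2}$. One has $\Delta_{m,m}(T)=\pm a^{m-1}$. If $a=0$ then $\det T=\pm b^m$, and if $a=b=0$ then $\Delta_{1,1}(T)=\pm c^{m-1}$. So a three-dimensional subspace meets $V(P)$ only at the origin, and (B) applies.

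For $a=c=1$, one has $TK_{m+1}=b\,\II_m+A$ with $A$ rational and symmetric, hence diagonalizable. This matrix has corank at most $1$ for every $b$. So $f(T)$ has $m$ distinct roots in $b$, and $f$ is reduced.

(b) Birationality holds because inversion is an involution. Let $Z$ be the set of inverses of the invertible matrices $X\in L$, and let $\Lambda\in L^\perp$. A product $X_{i,l}\Lambda_{l,j}$ can be nonzero only if $i+l\leq d<l+j$. So $X\Lambda$ is strictly upper triangular, and
\[
(X^{-1}+\Lambda)^{-1}=(\II_m+X\Lambda)^{-1}X .
\]
The left side is symmetric. The right side is supported on $i+j\leq d$, being an upper triangular matrix times $X$. Hence $Z+L^\perp=Z$. It follows that $\overline Z=W\times L^\perp$, where $W$ is the closure of the projection of $Z$ to the slots $i+j\leq d$. This $W$ is the affine cone over the polar variety, and $\dim W=\dim L-\oo(r)$.

(c) A submatrix of $X^{-1}$ lying in $\mathcal L$ is contained in an upper left $p\times q$ block with $p,q\leq m-1$ and $p+q=d-1$. The last $m-p$ columns of $X$ are independent and supported on the first $q$ rows, and the block annihilates them. So its rank is at most $q-(m-p)=m-r-1$, and $I_{m-r}(\mathcal L)$ vanishes on $W$.

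For $t=m-r$, the right side of \eqref{ladder} counts the pairs $0\leq i'\leq j'$ with $i'+j'\leq r-1$. So does $\oo(r)$, by the substitution $(i',j')\mapsto(m-j',m-i')$. Thus the prime $I_{m-r}(\mathcal L)$ has codimension at least $\oo(r)$, which is the codimension of $W$. It is therefore the ideal of $W$.
\end{proof}

\section{The dual variety}\label{dual}

\subsection{Ladderlike degenerations}

Given $L\subset\Sym$ and a vector $w$, let $q_w$ be the linear form $H\mapsto w^tHw$ on $L$. Let $\Sigma\subset\pp(L^*)$ be the closure of the set of classes of the nonzero $q_w$. It is a projection of the quadratic Veronese variety. The hypothesis below holds for every $(m+2)$-ladderlike degeneration of \cite[Theorem 4.2]{CuRaSi}.

\begin{Theorem}\label{veronese}
Suppose that the entries $x_{i,j}$ with $i\leq j$ and $i+j\leq m+2$ are linearly independent on $L$. Then $\dim\Sigma=m-1$ and $\Sigma\subset V(f)^*$, with equality if $f$ is reduced.
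\end{Theorem}

\begin{proof}
If $X\in L$ has kernel spanned by $w$, then $\adj X$ is a nonzero multiple of $ww^t$, so $df_X$ is a nonzero multiple of $q_w$. At all other points of $V(f)$ one has $df_X=0$. Hence $V(f)^*\subset\Sigma$ when $f$ is reduced.

\smallskip
{\sc Claim.} For general $w$ one has $Lw=\bar k^m$, and some matrix in $L$ has kernel spanned by $w$.

\smallskip
Let $L_0$ be the space of symmetric matrices supported on $i+j\leq m+2$. By hypothesis, $L$ contains a space $\{H+\varphi(H):H\in L_0\}$, where $\varphi$ is linear with values supported on $i+j>m+2$. Congruence by $\diag(\varepsilon,\varepsilon^2,\ldots,\varepsilon^m)$ turns it into the graph $L_\varepsilon$ of a map $\varphi_\varepsilon$ that is polynomial in $\varepsilon$ and vanishes at $\varepsilon=0$.

Over the open set of pairs $(\varepsilon,w)$ with $L_\varepsilon w=\bar k^m$, the matrices $H\in L_\varepsilon$ with $Hw=0$ form a vector bundle. The condition $\operatorname{rank}H\geq m-1$ is open on this bundle, and it holds at $(\varepsilon,w,H)=(0,e_1,K_{m+2})$. So it holds somewhere over a general pair $(\varepsilon,w)$. Undoing the congruence proves the claim.

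For $w$ as in the claim, $q_w\neq0$, so $[q_w]\in V(f)^*$. Also, the differential $v\mapsto(H\mapsto2v^tHw)$ of the map $w\mapsto q_w$ is injective. Hence $\dim\Sigma=m-1$.
\end{proof}

\subsection{The cloned and the sparse case}

\begin{Corollary}\label{dualcor}
For both $\mathcal{SC}$ and $\mathcal S(r)$ one has $\dim V(f)^*=m-1$. For $\mathcal S(r)$, the ideal of $V(f)^*$ is $I_2(\mathcal L')$, where $\mathcal L'=\{(i,j):i,j\leq m,\ i+j\leq d\}$. In that case $V(f)^*$ is arithmetically Cohen--Macaulay.
\end{Corollary}

\begin{proof}
Both determinants are reduced, so Theorem~\ref{veronese} gives $V(f)^*=\Sigma$. In the sparse case $\Sigma$ is parametrized by $y_{i,j}=w_iw_j$, so $I_2(\mathcal L')$ vanishes on it. By (C) and \eqref{ladder}, this ideal is a Cohen--Macaulay prime whose quotient has dimension at most $m$. Hence it is the ideal of $\Sigma$.
\end{proof}

\begin{Remark}\label{fail}
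Two further assertions in the arXiv version of \cite[Theorem 4.7]{CuRaSi} cannot be kept. First, the dimensions found above show that $V(f)^*$ has codimension $\binom m2-2\oo(r)$ in the polar variety, rather than $\binom m2-\oo(r)$. Second, $V(f)^*$ need not be arithmetically Gorenstein when $r=m-2$. For $m=3$ and $r=1$ it is the cubic scroll defined by the $2$-minors of
$\left(\begin{smallmatrix}y_{1,1}&y_{1,2}&y_{1,3}\\ y_{1,2}&y_{2,2}&y_{2,3}\end{smallmatrix}\right)$,
which has Cohen--Macaulay type $2$.
\end{Remark}

The last result makes \cite[Proposition 4.6]{CuRaSi} explicit. The method is the standard one for Hessians of relative invariants of prehomogeneous vector spaces \cite{SK}.

\begin{Proposition}
For $f=\det\mathcal{SC}$ there is a nonzero $c\in k$ such that
\[
h(f)=c\,(x_{m-1,m-1}^2-x_{m-1,m}^2)\,f^{\binom m2-2}.
\]
In particular, $f$ divides $h(f)$ with exactly the expected multiplicity $\binom m2-2$.
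\end{Proposition}

\begin{proof}
Use the coordinates \eqref{normal}. Let $g$ be invertible and upper triangular with $g_{m-1,m}=0$, and put $\chi=g_{m-1,m-1}g_{m,m}$. The map $X\mapsto gXg^t$ has determinant $(\det g)^{m+1}$ on $\Sym$, and it multiplies $x_{m-1,m}$ by $\chi$. So it preserves $L$ and has determinant $(\det g)^{m+1}/\chi$ there.

Differentiating $f(gXg^t)=(\det g)^2f(X)$ twice at $X=\II_m$ and taking determinants gives
\[
h(f)(gg^t)=\chi^2(\det g)^{2(N-m-1)}\,h(f)(\II_m).
\]
At the point $gg^t$ one has $x_{m-1,m-1}x_{m,m}=\chi^2$ and $f=(\det g)^2$. These points are dense in $L$, because the differential $E\mapsto E+E^t$ of $g\mapsto gg^t$ at the identity maps onto $L$. So $h(f)$ is a constant times $x_{m-1,m-1}x_{m,m}f^{N-m-1}$, and the constant is nonzero by Theorem~\ref{main}(iii). Since $N-m-1=\binom m2-2$, returning to the original coordinates gives the formula. The multiplicity is exact because $f$ is irreducible of degree at least $3$.
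\end{proof}

\end{document}
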